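\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Left-definite operators of weak trace class]{Inverse spectral uniqueness for singular left-definite Sturm--Liouville operators of weak trace class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Left-definite problems, inverse spectral theory, Jost solutions}
\subjclass[2020]{Primary 34A55, 34B20; Secondary 30D20, 37K15}

\begin{abstract}
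We show that two singular left-definite Sturm--Liouville relations with the same spectral measure are related by a Liouville transform if their underlying solutions agree asymptotically at the singular endpoint and one of the relations has $O(r)$ Dirichlet eigenvalues in $[-r,r]$ near this endpoint. No bounded type condition is imposed, and no growth condition on the other relation. The bound $O(r)$ is optimal. For every $\Lambda(r)\to\infty$ there are uncountably many weights for the isospectral problem of the Camassa--Holm equation which have at most $r\Lambda(r)$ eigenvalues in $[-r,r]$ and whose Jost solutions give rise to the same spectral measure.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the inverse spectral problem for the equation
\begin{align*}
 -(py')'+qy=z\,ry
\end{align*}
on an interval $(a,b)$, where $p$ and $q$ are non-negative and the weight may be a measure of arbitrary sign. For a regular left endpoint, uniqueness theorems are due to Bennewitz \cite{ben} and to Bennewitz, Brown and Weikard \cite{bbw}. Singular endpoints were treated by Eckhardt \cite{eck}, who attaches a spectral measure $\mu$ to a real entire solution $\phi_z$. His main result \cite[Theorem~7.2]{eck} states that two problems with the same spectral measure are related by a Liouville transform, provided that the quotient of the two solutions is of bounded type in the upper half-plane. Alternatively, both solutions may be assumed to have exponential type zero. Some such condition is needed, because $\phi_z$ is only determined up to a zero-free entire factor. These two conditions concern the behavior as $z\to\infty$, and they can be hard to verify.

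In applications, $\phi_z$ is fixed by its behavior at the endpoint instead. For the isospectral problem of the Camassa--Holm equation,
\begin{align}\label{CH}
 -y''+\tfrac14 y=z\,\omega y\quad\text{on }\R,
\end{align}
one takes the Jost solution, $\phi_z(x)\sim\E^{x/2}$ as $x\to-\infty$. To our knowledge, uniqueness for this normalization has only been proved when the decay of both weights forces one of the conditions above. This is the case for finite measures $\omega$, where the inverse operator is of trace class (Eckhardt and Teschl \cite{et}; see Kotani \cite{kot} for positive strings). It is also the case for distributional coefficients with exponential decay at $-\infty$ \cite{eck17,ek25}. The whole-line result for quadratic pencils in \cite{ek17} retains the condition on the quotient.

It is natural to ask whether the normalization at the endpoint is sufficient by itself. We show that it is not, and we determine the threshold. Let $n(r)$ be the number of zeros of $z\mapsto\phi_z(x)$ in $[-r,r]$, that is, of Dirichlet eigenvalues on $(a,x)$. If $n(r)=O(r)$ for just one of the two problems (a weak trace class condition), then the bounded type assumption can be replaced by asymptotic agreement of the solutions at $a$ (Theorem~\ref{thmMain}). The second problem is otherwise arbitrary. In particular, a weight in~\eqref{CH} with $n(r)=O(r)$ is determined by its spectral measure among all weights which have a Jost solution. This fails as soon as $O(r)$ is replaced by $r\Lambda(r)$, however slowly $\Lambda$ tends to infinity (Theorem~\ref{thmEx}).

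Section~\ref{secN} compares solutions by means of two entire functions taken from de Branges' proof of his ordering theorem \cite[Theorem~35]{db}. Section~\ref{secG} contains a priori growth estimates. The central step is in Section~\ref{secC}. There we shift one problem against the other, as in the sliding method \cite{bn}, in order to carry information from bounded $z$ to values of $z$ comparable with the distance traveled towards $a$. Uniqueness is proved in Section~\ref{secU}, and the examples are constructed in Section~\ref{secE}. Three function theoretic lemmas are deferred to the appendix.

We end this introduction with some notation. The letters $C$ and $c$ denote positive constants which may change from line to line. We write $D_r=\{|z|<r\}$ and $v^\pm=\max(\pm v,0)$. The mean of $v$ over $\partial D_r$ is $m_r(v)$, the mean of $|v|$ over $D_r$ is $\|v\|_r$, and $m(r,f)=m_r(\ln^+|f|)$. Furthermore,
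\begin{align*}
 d_r(v)=\inf_{h\text{ harmonic in }D_r}\|v-h\|_r,\qquad \gamma_r(v)=\frac{4}{\pi r^4}\iint_{D_r}v(z)\re z\,dA(z).
\end{align*}
If $v$ is harmonic in $D_r$, then $\gamma_r(v)$ is its derivative at zero in the real direction. Hence, for arbitrary $v$ and subharmonic $p$,
\begin{align}\label{basic}
 |\gamma_r(v)-\gamma_{r/2}(v)|\le Cd_r(v)/r,\qquad d_{r/2}(p)\le m_r(p)-p(0).
\end{align}
The second inequality follows from the Riesz decomposition in $D_{r/2}$ and Jensen's formula. Errors will be measured by
\begin{align*}
 \ell(z)=\ln\big((2+|z|)(1+|\im z|^{-1})\big),
\end{align*}
which satisfies $m_r(\ell)\le C(1+|\ln r|)$.

\section{Normalized solutions}\label{secN}

Our setting is that of \cite[Sections~6 and~7]{eck}. The coefficients are real Borel measures $\varsigma$, $\chi$, $\varrho$ on $(a,b)$, standing for $dx/p$, $q\,dx$ and the weight. Here $\varsigma$ is positive, absolutely continuous and of full support, and $\chi$ is positive and non-zero. The space $H^1(a,b)$ carries the norm given by
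\begin{align*}
 \|f\|^2=\int\Big|\frac{df}{d\varsigma}\Big|^2d\varsigma+\int|f|^2d\chi .
\end{align*}
Let $S$ be a self-adjoint realization in $H^1(a,b)$ with separated boundary conditions, for which zero is not an eigenvalue. Let $\phi_z$ be a non-trivial real entire solution which lies in $S$ near $a$, and let $\mu$ be the associated spectral measure. In addition, we always assume that $\varrho\neq0$ and that $\varsigma+\chi$ is infinite near $a$. The last assumption only leaves out limit-circle endpoints.

We use the following results from \cite{eck}.
\begin{enumerate}
\item[(a)] There are positive solutions $w_a$, $w_b$ for $z=0$ with Wronskian one such that $w_a$ increases and lies in $H^1(a,b)$ near $a$, while $w_b$ decreases. The solution $\phi_0$ is a multiple of $w_a$. Evaluation at $x$ is represented by $\delta_x(x')=w_a(\min(x,x'))w_b(\max(x,x'))$. (Sections~2 and~6.)
\item[(b)] The measure $\mu$ is locally finite on $\R$, with $\mu(\{0\})=0$ and $\mu(\{\lambda\})=\|\phi_\lambda\|^{-2}$ for eigenvalues $\lambda$. Apart from zero, its support is the spectrum. One has $\int\phi_\lambda(x)^2d\mu\le\|\delta_x\|^2$, and $\int\phi_\lambda(x)\phi_\lambda(x')d\mu=\delta_x(x')$ for $x,x'\in\supp\varrho$. (Section~5 and Lemma~6.2.)
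\item[(c)] For $x\le x'$ and non-zero $z$ in the resolvent set,
\begin{align*}
 \delta_x(x')+z\int\frac{\phi_\lambda(x)\phi_\lambda(x')}{\lambda-z}d\mu(\lambda)=z\phi_z(x)\big(\theta_z(x')+M(z)\phi_z(x')\big).
\end{align*}
Here $\theta_z$ is a solution which is analytic for $z\neq0$, and $\theta_z+M(z)\phi_z$ lies in $H^1(a,b)$ near $b$. (Theorem~3.5, Section~4 and Lemma~5.1.)
\item[(d)] If $\mu_1=\mu_2$ for two such relations and $\phi_{1,z}(x_1)/\phi_{2,z}(x_2)$ is of bounded type in $\C^+$, then a Liouville transform maps $S_1$ onto $S_2$. This is a unitary map $f\mapsto\kappa\cdot f\circ\eta$ between the closures of the domains which intertwines the relations. The function $\eta$ is an increasing bijection between sets $\Sigma_1$ and $\Sigma_2$, which agree with the supports of the weights except possibly for extreme points. Moreover, $\phi_{1,z}=\kappa\cdot\phi_{2,z}\circ\eta$ on $\Sigma_1$. (Theorem~7.2, its proof, and the remark after Lemma~7.1.)
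\end{enumerate}

We may suppose that $\phi_0>0$. Define a new coordinate $t$ and entire functions $F_t$ by
\begin{align}\label{coord}
 \E^{t/2}=\frac{\phi_0(x)}{\|\delta_x\|},\qquad F_t(z)=\frac{\phi_z(x)}{\|\delta_x\|}=\E^{t/2}\frac{\phi_z(x)}{\phi_0(x)}.
\end{align}
Since $\E^t$ is a multiple of $w_a/w_b$, the coordinate is continuous and strictly increasing. It tends to $-\infty$ at $a$. Otherwise $w_a$ would be bounded below and $w_b$ bounded above near $a$. Then $\int w_a^2d\chi<\infty$ and $d(w_a/w_b)=w_b^{-2}d\varsigma$ would make $\chi$ and $\varsigma$ finite there. For~\eqref{CH} with $\phi_0(x)=\E^{x/2}$ one simply has $t=x$ and $F_t(z)=\phi_z(x)$.

Now let $S_1$ and $S_2$ be two relations with $\mu_1=\mu_2=\mu$, whose quantities are distinguished by subscripts. Multiplying both solutions by one constant shifts $t$. We may thus assume that both coordinates attain the value zero.

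\begin{lemma}\label{lemF}
Let $h=F_{i,s}/F_{j,t}$, where $i,j\in\{1,2\}$ and $s,t\le0$. All zeros of $F_{j,t}$ are real, and the following holds with a constant $C$ independent of $s$ and $t$.
\begin{enumerate}
\item[(i)] There is a real entire function $f$ with $f(0)=h(0)$ and
\begin{align*}
 \big|\ln^+|h|-\ln^+|f|\big|\le C\ell .
\end{align*}
It is of bounded type in $\C^+$ if and only if $h$ is.
\item[(ii)] If $i=j$ and $s\le t$, then $h$ is of bounded type and $\ln|h|\le C\ell$.
\end{enumerate}
If $0\notin\supp\mu$, then the restriction $s,t\le0$ may be dropped.
\end{lemma}

\begin{proof}
For a single relation and $s\le t$, it follows from (c) that
\begin{align}\label{green}
 G_{s,t}(z):=\E^{(s-t)/2}+z\int\frac{F_s(\lambda)F_t(\lambda)}{\lambda-z}d\mu(\lambda)=F_s(z)\Psi_t(z),
\end{align}
where $\Psi_t(z)=z(\theta_z(x)+M(z)\phi_z(x))/\|\delta_x\|$ and $x$ corresponds to $t$. By (b), this function is of bounded type and bounded by $1+|z|/|\im z|$. For every $\eps>0$ we have
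\begin{align}\label{lower}
\begin{split}
 \frac{\im(zG_{t,t}(z))}{\im z}&=1-\int F_t^2d\mu+\int\frac{\lambda^2F_t(\lambda)^2}{|\lambda-z|^2}d\mu(\lambda)\\
 &\ge\frac{\eps^2}{(\eps+|z|)^2}\Big(1-\int_{[-\eps,\eps]}F_t^2d\mu\Big).
\end{split}
\end{align}
As $\mu(\{0\})=0$, this gives $\ln|G_{t,t}|\ge-C\ell$ for each fixed $t$. In particular, $F_t$ has only real zeros. From $F_t/F_0=G_{t,0}/G_{0,0}$ we get $\ln|F_t|\le\ln|F_0|+C\ell$ for $t\le0$. By subharmonicity, these functions $F_t$ are uniformly bounded on $D_1$. Hence one $\eps$ serves for all $t\le0$ in~\eqref{lower}, and for all $t$ if $0\notin\supp\mu$. Now (ii) follows from $F_s/F_t=G_{s,t}/G_{t,t}$.

For (i), write $F=F_{j,t}$ and $\tilde F=F_{i,s}$. Let $G=F\Psi$ be the function $G_{t,t}$ of $S_j$ and set
\begin{align*}
 f(z)=h(z)G(z)-z\int\frac{\tilde F(\lambda)F(\lambda)}{\lambda-z}d\mu(\lambda).
\end{align*}
The product
\begin{align*}
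 F(z)f(z)=\tilde F(z)+z\int\frac{\tilde F(z)F(\lambda)-F(z)\tilde F(\lambda)}{\lambda-z}F(\lambda)d\mu(\lambda)
\end{align*}
is entire, and $f(0)=h(0)$. Let $\lambda_0$ be a zero of $F$. Applying (c) at a point where $\phi_{j,\lambda_0}$ does not vanish shows that $M_j(\lambda_0+\I y)=O(1/y)$ as $y\downarrow0$. So $hG=\tilde F\Psi$ stays bounded at $\lambda_0+\I y$, and so does the integral in the definition of $f$. Thus $f$ is entire. The remaining claims follow from the bounds on $G$ and the Cauchy--Schwarz inequality.
\end{proof}

By (ii), the bounded type condition in (d) does not depend on the points $x_1$ and $x_2$. For $s,t\le0$ we set
\begin{align*}
 u_{s,t}=\ln|F_{1,s}/F_{2,t}|.
\end{align*}
By (i), both $u_{s,t}^+$ and $u_{s,t}^-$ differ by $O(\ell)$ from non-negative subharmonic functions which take the same value at zero. In particular, for $r\ge2$,
\begin{align}\label{sup}
 |u_{s,t}|\le C(\|u_{s,t}\|_{2r}+\ln r+\ell)\quad\text{on }\overline{D_r}.
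\end{align}
Similarly, for $s\le t\le0$,
\begin{align}\label{Gamma}
 \Gamma=\ln|F_{j,t}/F_{j,s}|=q+O(\ell),\qquad q=\ln^+|f|,\qquad q(0)=(t-s)/2.
\end{align}
Here $f$ is real entire and of bounded type, hence of exponential type by Krein's theorem \cite[Section~16.1]{lev}.

Let $\nu_{j,t}$ be the counting measure of the zeros of $F_{j,t}$, and put
\begin{align*}
 N_{j,t}(r)=\int\ln^+(r/|\lambda|)\,d\nu_{j,t}(\lambda)=m_r(\ln|F_{j,t}|)-t/2.
\end{align*}
Taking means in~\eqref{Gamma} yields
\begin{align}\label{mono}
 N_{j,t}(r)-N_{j,s}(r)=m_r(q)-q(0)+O(1+|\ln r|)\ge-C(1+|\ln r|).
\end{align}
For fixed $s$ and $t$, the left-hand side is $O(r)$. So the property of having $O(r)$ zeros in $[-r,r]$ does not depend on the point. Taking $t=0$ and $r=1$ shows that the zeros of $F_{j,s}$, $s\le0$, stay away from the origin.

\section{Growth estimates}\label{secG}

In this section and the next, we assume the following.

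\begin{hypothesis}\label{hyp}
The spectral measures agree, $F_{1,0}$ has $O(r)$ zeros in $[-r,r]$, and $F_{1,t}/F_{2,t}\to1$ locally uniformly on $\C$ as $t\to-\infty$.
\end{hypothesis}

The last condition includes that $\nu_{1,t}=\nu_{2,t}$ on any given bounded interval for all sufficiently negative $t$. From~\eqref{mono} we have
\begin{align}\label{N1}
 N_{1,t}(r)\le Cr,\qquad r>0,\ t\le0.
\end{align}
We first need some control of the second relation. Let $E(w)=(1-w)\E^w$.

\begin{lemma}\label{lemP}
The integrals $\int\lambda^{-2}d\nu_{j,t}$ are finite. There are a real entire function $g$, independent of $j$ and $t\le0$, and real numbers $\alpha_{j,t}$ such that
\begin{align*}
 F_{j,t}(z)=\E^{t/2+g(z)+\alpha_{j,t}z}\prod_{F_{j,t}(\lambda)=0}E(z/\lambda).
\end{align*}
\end{lemma}

\begin{proof}
Let $c^k_{j,t}$ be the $k$-th Taylor coefficient of $\ln F_{j,t}$ at zero. For fixed $s\le t$, the function in~\eqref{Gamma} satisfies $m_r(|\Gamma|)=O(r)$. Computing its $k$-th Fourier coefficient on $\partial D_r$ from the Poisson--Jensen formula, we get for $k\ge2$
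\begin{align}\label{PJ}
 c^k_{j,s}-c^k_{j,t}=\frac1k\lim_{r\to\infty}\int_{[-r,r]}\Big(\frac1{\lambda^k}-\frac{\lambda^k}{r^{2k}}\Big)d(\nu_{j,t}-\nu_{j,s})(\lambda).
\end{align}
Two integrations by parts show that for $k=2$ this equals
\begin{align*}
 2\int_0^\infty\big(N_{j,t}(r)-N_{j,s}(r)\big)r^{-3}dr.
\end{align*}
By~\eqref{N1}, the numbers $c^2_{1,s}$ are bounded as $s\to-\infty$, and hence so are $c^2_{2,s}$. Given $R\ge2$, choose $s$ so negative that $N_{2,s}=N_{1,s}$ on $(0,R]$. Using~\eqref{mono} for $r>R$, we obtain $\int_0^RN_{2,0}(r)r^{-3}dr\le C$, with $C$ independent of $R$.

Together with~\eqref{mono}, this shows that $\int\lambda^{-2}d\nu_{j,t}$ is finite, with tails that are small uniformly in $t\le0$. Now~\eqref{PJ} says that $c^k_{j,t}+\frac1k\int\lambda^{-k}d\nu_{j,t}$ does not depend on $t$. Letting $t\to-\infty$, we see that it does not depend on $j$ either. These numbers are the Taylor coefficients of order $k\ge2$ of the exponent in the Weierstrass factorization.
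\end{proof}

\begin{lemma}\label{lemH}
The functions in~\eqref{Gamma} satisfy
\begin{align*}
 \Gamma(z)\ge c\,m_R(q)\frac{(|\im z|-1)^+}{R}-C\ell(z),\qquad |z|=R\ge2.
\end{align*}
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lemP} factor by factor and using that $m_r(q)$ is non-negative and increasing, we find
\begin{align*}
 \Gamma(\I R)=\int_0^\infty m_r(\Gamma)\frac{2R^2r}{(r^2+R^2)^2}dr\ge\frac{m_R(q)}2-C\ln R.
\end{align*}
For large $C$, the function $\Gamma+C\ln|z+\I|$ is therefore positive and harmonic for $\im z>1$, and at least $m_R(q)/2$ at $\I R$. Harnack's inequality in this half-plane gives the claim for $\im z>1$. The case $\im z<-1$ is symmetric, and for $|\im z|\le1$ the claim is contained in~\eqref{Gamma}.
\end{proof}

Lemma~\ref{lemP} still permits quadratic growth over long ranges of radii. The next lemma rules this out.

\begin{lemma}\label{lemG}
There is an $\eps_0\in(0,1)$ such that $u=u_{t,t}$ satisfies
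\begin{align*}
 \|u\|_R\le C(R/r)^{2-\eps_0}\big(r+r|\gamma_r(u)|+N_{2,t}(3r)\big),\qquad 2\le r\le R,\ t\le0.
\end{align*}
\end{lemma}

\begin{proof}
We omit the index $t$. By Lemma~\ref{lemP}, $u=A(r)\re z+V_1-V_2$ with a real number $A(r)$ and
\begin{align*}
 V_j(z)=\int_{|\lambda|\le r}\ln|1-z/\lambda|\,d\nu_j+\int_{|\lambda|>r}\ln|E(z/\lambda)|\,d\nu_j.
\end{align*}
Introduce
\begin{align*}
 Q(r)=\int_{|\lambda|\le r}\ln\frac{\E r}{|\lambda|}d\nu_2,\quad \beta(r)=\int_{|\lambda|>r}\frac{d\nu_2}{\lambda^2},\quad X(r)=1+|A(r)|+\frac{Q(r)}r.
\end{align*}
On $D_{2r}$ we have $V_1\le Cr$ and $V_2\le2Q(r)+2r^2\beta(r)$. Since $V_j$ is subharmonic with $V_j(0)=0$, this implies
\begin{align}\label{uX}
 \|V_1\|_{2r}\le Cr,\qquad \|u\|_r\le Cr\big(X(r)+r\beta(r)\big).
\end{align}
The second integral in $V_2$ does not contribute to $\gamma_r(u)$. Hence
\begin{align}\label{Xg}
 rX(r)\le C\big(r+r|\gamma_r(u)|+Q(r)\big),\qquad Q(r)\le N_2(3r).
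\end{align}
By~\eqref{N1}, and since $R^{-1}\ln(\E R/|\lambda|)$ decreases for $R\ge|\lambda|$, we also have
\begin{align}\label{XY}
 X(R)\le CY(R),\qquad Y(R):=X(r)+\ln\frac Rr+\int_{r<|\lambda|\le R}\frac{d\nu_2}{|\lambda|}.
\end{align}

We claim that $r\beta(r)\le CX(r)$ for all $r\ge2$. The function $s^{-2}\ln|E(sw)|$ is upper semicontinuous on $[-1,1]\times\C$, with value $-\re w^2/2$ at $s=0$. It is negative when $w$ lies in $J=[-1.1,-1]\cup[1,1.1]$. So it is at most $-c$ for $w$ in a neighborhood $\Omega\subset D_2$ of $J$, which gives
\begin{align*}
 V_2\le2Q(r)-c\,r^2\beta(r)\quad\text{on }r\Omega.
\end{align*}
Consequently there is a $C_0$ such that
\begin{align}\label{crit}
 r\beta(r)\ge C_0X(r)
\end{align}
implies $u^-\le|V_1|$ on $r\Omega$. Fix a smooth $\xi\ge0$ with compact support in $\Omega$ and $\xi=1$ on $J$, and put $\xi_r=\xi(\cdot/r)$. Because $u^+$ is subharmonic up to $O(\ell)$, condition~\eqref{crit} yields
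\begin{align*}
 2\pi\int\xi_r\,d(\nu_1-\nu_2)=\iint(u^+-u^-)\Delta\xi_r\,dA\ge-C\ln r-Cr.
\end{align*}
Thus~\eqref{crit} implies $\nu_2(rJ)\le Cr$.

Let $r_k=1.1^kr$. If~\eqref{crit} holds at $r_0,\dots,r_{k-1}$, then $\beta(r_k)\ge\beta(r)-C/r$, and $X(r_k)\le C(X(r)+k)$ by~\eqref{XY}. If $r\beta(r)/X(r)$ exceeds a sufficiently large constant, it follows that $\beta(r_k)\ge\beta(r)/2$ and that~\eqref{crit} holds at $r_k$. By induction this is then true for all $k$, which contradicts $\beta(r_k)\to0$. The claim is proved.

Finally, the claim and~\eqref{XY} give a constant $\eps_0\in(0,1)$ with
\begin{align*}
 Z(R):=\int_R^\infty\frac{Y(s)}{s^2}ds=\frac{Y(R)+1}R+\beta(R)\le\frac{Y(R)}{\eps_0R}=-\frac{RZ'(R)}{\eps_0}.
\end{align*}
Hence $Z(R)\le Z(r)(r/R)^{\eps_0}$, and so $Y(R)\le RZ(R)\le CX(r)(R/r)^{1-\eps_0}$. It remains to apply~\eqref{uX} at the radius $R$ and to use~\eqref{Xg}.
\end{proof}

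\section{Comparison near the left endpoint}\label{secC}

For large $L$, let $\mathcal R_L$ be the set of radii $R=2^{-k}L\ge8$ with $k\ge0$, and put $\vartheta_R=(R/L)^{2/5}$. We first select a point near which the zeros of $F_{1,t}$ change slowly on all these scales.

\begin{lemma}\label{lemT}
There is a $t=t(L)\in[-CL,-L]$ such that
\begin{align*}
 N_{1,t+T}(R)-N_{1,t-T}(R)\le\vartheta_R^2T+C\ln R,\qquad R\in\mathcal R_L,\ 0<T\le L.
\end{align*}
\end{lemma}

\begin{proof}
The function $\tilde N(t)=\sup_{s\le\min(t,0)}N_{1,s}(R)$ is non-decreasing with values in $[0,CR]$. By~\eqref{mono}, it differs from $N_{1,t}(R)$ by at most $C\ln R$ for $t\le0$. By the Hardy--Littlewood maximal inequality, the set of $t$ for which $\tilde N(t+T)-\tilde N(t-T)>\vartheta_R^2T$ for some $T>0$ has measure at most
\begin{align*}
 CR/\vartheta_R^2=CL(R/L)^{1/5}.
\end{align*}
The sum of these bounds over $\mathcal R_L$ is at most $CL$.
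\end{proof}

For the rest of this section, $t=t(L)$ and $u=u_{t,t}$. This function turns out to be nearly harmonic on scales below $L$.

\begin{lemma}\label{lemS}
Let $R\in\mathcal R_L$, $B=\|u\|_{2R}+\ln R$ and $e=(\vartheta_R+1/R)B+\ln R$. If $B\le\vartheta_RL$, then
\begin{align*}
 N_{2,t}(R)\le C(R+e),\qquad d_{R/2}(u)\le Ce.
\end{align*}
\end{lemma}

\begin{proof}
Set $T=B/\vartheta_R\le L$. We have $u_{t+T,t}=u+\Gamma$, where $\Gamma=\ln|F_{1,t+T}/F_{1,t}|=q+O(\ell)$ and $m_R(q)\ge q(0)=T/2$. By~\eqref{sup} and Lemma~\ref{lemH},
\begin{align*}
 u_{t+T,t}(z)\ge cT(|\im z|-1)^+/R-CB-C\ell(z),\qquad|z|=R.
\end{align*}
So $u_{t+T,t}^-\le C\ell$ outside of arcs of angular measure $C(\vartheta_R+1/R)$, and $u_{t+T,t}^-\le C(B+\ell)$ on these arcs. The same argument applies to $-u_{t-T,t}$. Therefore
\begin{align}\label{small}
 m_R(u^-_{t+T,t})+m_R(u^+_{t-T,t})\le Ce.
\end{align}

Write $u_{t+T,t}^+=p+O(\ell)$, where $p$ is subharmonic and $p(0)=T/2$. The mean of $u_{t+T,t}$ over $\partial D_R$ is $T/2+N_{1,t+T}(R)-N_{2,t}(R)$, so that
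\begin{align*}
 0\le m_R(p)-p(0)\le N_{1,t+T}(R)-N_{2,t}(R)+Ce.
\end{align*}
In view of~\eqref{N1}, this proves the first claim. In the same way, $-u_{t-T,t}$ gives $N_{1,t-T}(R)\le N_{2,t}(R)+Ce$. Since $\vartheta_R^2T\le e$, Lemma~\ref{lemT} now yields $m_R(p)-p(0)\le Ce$. Together with~\eqref{mono}, it also yields $m_R(q)-q(0)\le Ce$. Finally,
\begin{align*}
 u=p-q-u^-_{t+T,t}+O(\ell).
\end{align*}
As $u^-_{t+T,t}$ is subharmonic up to $O(\ell)$, we get $\|u^-_{t+T,t}\|_{R/2}\le Ce$ from~\eqref{small}. The second claim thus follows from~\eqref{basic}.
\end{proof}

\begin{proposition}\label{propZ}
The functions $U_L(z)=u(Lz)/L$ tend to zero in $L^1_{\mathrm{loc}}(\C)$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Since $t(L)\to-\infty$, Hypothesis~\ref{hyp} provides radii $R_0\in\mathcal R_L$ with $R_0\to\infty$ and $R_0/L\to0$ such that $u$ is harmonic in $D_{2R_0}$. For $r\le R_0$ we then have $N_{2,t}(r)=N_{1,t}(r)$, and $\gamma_r(u)$ is independent of $r$ and tends to zero.

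Choose $C_1$ so that~\eqref{N1} holds with $C=C_1$ and so that Lemma~\ref{lemS} gives $N_{2,t}(R)\le C_1R$ whenever $e\le R$. We show by induction that, for a small constant $\eps$ and all large $L$,
\begin{align}\label{ind}
 N_{2,t}(R)\le C_1R,\qquad|\gamma_{R/2}(u)|\le1
\end{align}
for all $R\in\mathcal R_L$ with $R\le\eps L$. This is clear for $R\le R_0$. Let $R_0<R\le\eps L$ and suppose that~\eqref{ind} holds for the smaller radii. Lemma~\ref{lemG} with $r=R/8$ gives $B\le C_2R$, where $C_2$ does not depend on $\eps$, $R$ or $L$. For small $\eps$ and large $L$ we thus have $B\le\vartheta_RL$ and $e\le R$. Now Lemma~\ref{lemS} and~\eqref{basic} give the first inequality in~\eqref{ind}, as well as
\begin{align*}
 |\gamma_{R/2}(u)-\gamma_{R/4}(u)|\le C(\vartheta_R+R^{-1}\ln R).
\end{align*}
Summing over the radii between $2R_0$ and $R$, we obtain
\begin{align*}
 |\gamma_{R/2}(u)|\le C\vartheta_R+o(1),
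\end{align*}
which completes the induction.

From~\eqref{ind} and Lemma~\ref{lemG} we get $\|U_L\|_r\le Cr^{2-\eps_0}$ for $r\ge1$. Up to errors tending to zero in $L^1_{\mathrm{loc}}$, the functions $U_L^\pm$ are non-negative and subharmonic. Hence every sequence $L\to\infty$ has a subsequence along which $U_L$ converges in $L^1_{\mathrm{loc}}$ \cite[Theorem~4.1.9]{hor}. The limit $U$ is harmonic off the real axis, $U(\bar z)=U(z)$, and $|U|$ is subharmonic. It obeys the bound $\|U\|_r\le Cr^{2-\eps_0}$ for $r\ge1$. For small $r=2^{-k}$, the estimates above give
\begin{align*}
 \|U\|_r\le Cr,\qquad|\gamma_r(U)|\le Cr^{2/5},\qquad d_r(U)\le Cr^{2/5}\|U\|_{4r}.
\end{align*}

In particular, $d_r(U)\le Cr^{7/5}$. By Lemma~\ref{lemCamp} there is a harmonic polynomial $P$ of degree at most one with $\|U-P\|_r\le Cr^{7/5}$. By symmetry, $P$ is a combination of $1$ and $\re z$. The first two bounds force $P=0$, so $\|U\|_r\le Cr^{7/5}$. Repeating the argument gives first $\|U\|_r\le Cr^{9/5}$ and then
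\begin{align*}
 \|U-\beta\re z^2\|_r\le Cr^{11/5}
\end{align*}
for some real $\beta$. Lemma~\ref{lemL} shows that $U=0$.
\end{proof}

\section{Inverse uniqueness results}\label{secU}

We can now prove the main result. The relations $S_1$ and $S_2$ are as in Section~\ref{secN}, and $F_{j,t}$ is defined by~\eqref{coord}.

\begin{theorem}\label{thmMain}
Suppose that $\mu_1=\mu_2$ and that, for some $x$, the function $z\mapsto\phi_{1,z}(x)$ has $O(r)$ zeros in $[-r,r]$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $F_{1,t}/F_{2,t}\to1$ locally uniformly on $\C$ as $t\to-\infty$.
\item[(ii)] The quotient $\phi_{1,z}(x_1)/\phi_{2,z}(x_2)$ is of bounded type in $\C^+$.
\item[(iii)] $F_{1,t}=F_{2,t}$ for all sufficiently negative $t$.
\end{enumerate}
Each of them implies that a Liouville transform maps $S_1$ onto $S_2$. In particular, this is so if both solutions satisfy $\phi_{j,z}(x)/\phi_{j,0}(x)\to1$ locally uniformly in $z$ as $x\to a_j$.
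\end{theorem}

\begin{proof}
Assume (i), so that Hypothesis~\ref{hyp} holds, and let $v=u_{0,0}$. By Lemma~\ref{lemF},
\begin{align*}
 v^+=\ln^+|f|+O(\ell),\qquad v^-=\ln^+|g|+O(\ell)
\end{align*}
with entire functions $f$ and $g$, and (ii) holds if one of them is a polynomial. Suppose that both are transcendental. By Lemma~\ref{lemG} and Lemma~\ref{lemHeins},
\begin{align}\label{prod}
 m(L,f)\,m(L,g)\ge cL^2
\end{align}
for all large $L$. With $t=t(L)$ we write
\begin{align}\label{dec}
 v=u_{t,t}+\Gamma_1-\Gamma_2,\qquad\Gamma_j=\ln|F_{j,0}/F_{j,t}|=q_j+O(\ell).
\end{align}
From~\eqref{mono} and~\eqref{N1} we have $m_{rL}(q_1)\le C(1+r)L$. Together with Proposition~\ref{propZ} and~\eqref{sup}, this gives $|v+\Gamma_2|\le C(L+\ell)$ on $\overline{D_{4L}}$. Set $K=m_L(q_2)/L$, which is at least $|t|/(2L)\ge1/2$. Then
\begin{align*}
 m(4L,f)\le CL,\qquad m(L,g)\le CKL.
\end{align*}

Let $R=L$ or $R=2L$. By Lemma~\ref{lemH}, we have $\ln^+|f|\le C\ell$ on $\partial D_R$ outside of arcs of angular measure $C(1/K+1/L)$. Since $\ln^+|f|\le3m(2R,f)$ on these arcs,
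\begin{align*}
 m(R,f)\le C(1/K+1/L)\,m(2R,f)+C\ln L.
\end{align*}
Using this twice gives $m(L,f)\le C(L/K^2+\ln L)$. The logarithm can be absorbed because $f$ is transcendental. Now~\eqref{prod} shows that $K$ is bounded. Consequently, $m(L,f)$ and $m(L,g)$ both lie between $cL$ and $CL$ for all large $L$.

Along some sequence $L\to\infty$, the functions $v(Lz)/L$ and $\Gamma_1(Lz)/L$ converge in $L^1_{\mathrm{loc}}$. The limit $V$ of the former satisfies
\begin{align}\label{both}
 |V(z)|\le C|z|,\qquad\|V^+\|_r\ge cr,\qquad\|V^-\|_r\ge cr,\qquad r>0.
\end{align}
By~\eqref{dec} and Proposition~\ref{propZ}, $V$ is a difference of two non-negative harmonic functions in $\C^+$. Their Poisson representations show that $V(rz)/r$ converges pointwise in $\C^+$ to a real multiple of $\im z$ as $r\to\infty$. By symmetry and dominated convergence, one of $\|V^\pm\|_r$ is $o(r)$. This contradicts~\eqref{both} and proves (ii).

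If (ii) holds, then (d) provides the Liouville transform and the identity $\phi_{1,z}=\kappa\cdot\phi_{2,z}\circ\eta$. Take norms in $L^2(\R;\mu)$ and then set $z=0$. This shows that, up to some point of the supports, $\eta$ preserves the coordinate $t$ and $F_{1,t}=F_{2,t}$ on the supports. In a gap of the support, $F_{j,t}$ is a combination of $\E^{t/2}$ and $\E^{-t/2}$, and only $\E^{t/2}$ occurs if the gap extends to $-\infty$. The equality therefore extends to the gaps, which gives (iii). Clearly (iii) implies (i), and the last assertion follows from~\eqref{coord}.
\end{proof}

Let us apply this to~\eqref{CH} with a non-zero real Borel measure $\omega$. By a \emph{Jost solution} we mean a real entire solution which lies in $H^1$ near $-\infty$ and satisfies $\E^{-x/2}\phi_z(x)\to1$ locally uniformly in $z$ as $x\to-\infty$.

\begin{corollary}\label{corCH}
Let $\omega_1$ and $\omega_2$ have Jost solutions with the same spectral measure. If $z\mapsto\phi_{1,z}(0)$ has $O(r)$ zeros in $[-r,r]$, then $\omega_1=\omega_2$.
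\end{corollary}

\begin{proof}
By Theorem~\ref{thmMain}, the quotient of the Jost solutions is of bounded type. Under this condition, \cite[Theorem~7.5]{eck} and the remark preceding it state that two weights in~\eqref{CH} with $\phi_{1,0}=\phi_{2,0}$ and $\mu_1=\mu_2$ are equal.
\end{proof}

The assumptions can be checked from the coefficient. The next criterion covers non-integrable weights such as $x^{-1}\sin x$.

\begin{corollary}
Suppose that $|\omega|([x-1,x])=O(1/|x|)$ and that $\omega([x,0))$ converges as $x\to-\infty$. Then $\omega$ has a Jost solution, and no other weight with a Jost solution has the same spectral measure.
\end{corollary}

\begin{proof}
Let $r\ge1$ and $|z|\le r$. For a suitable constant $C_0$, the equation
\begin{align*}
 w(x)=-z\int_{(-\infty,x)}\E^{s-x}d\omega(s)-\int_{-\infty}^x\E^{s-x}w(s)^2ds
\end{align*}
is solved on $x\le-C_0r$ by contraction, with $|w(x)|\le Cr/|x|$ and analytic dependence on $z$. Since $w'+w+w^2=-z\omega$, the improper integral $\int_{-\infty}^xw$ exists, is $O(r)$, and tends to zero as $x\to-\infty$, uniformly for $|z|\le r$. So $\exp(x/2+\int_{-\infty}^xw)$ extends to a Jost solution. It is bounded by $\E^{Cr}$ at $x=-C_0r$, together with its derivative.

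The Volterra series shows that the transfer matrix of $y''=Qy$ over a unit interval on which $Q$ has total variation $m$ is bounded by $C\E^{C\sqrt m}$. Hence
\begin{align*}
 \ln|\phi_z(0)|\le Cr+C\sum_{1\le k\le C_0r+1}\big(1+\sqrt{r/k}\big)\le Cr.
\end{align*}
By Jensen's formula, Corollary~\ref{corCH} applies.
\end{proof}

\section{Weights with the same spectral measure}\label{secE}

The bound $O(r)$ in Theorem~\ref{thmMain} and Corollary~\ref{corCH} cannot be relaxed, even if it is required of both problems.

\begin{theorem}\label{thmEx}
Let $\Lambda(r)\to\infty$ as $r\to\infty$. There are uncountably many real measures $\omega$, each with discrete support bounded from above, with the following properties.
\begin{enumerate}
\item[(i)] Each of them has a Jost solution, and all these solutions give the same spectral measure.
\item[(ii)] The spectrum is discrete. For large $r$, the interval $[-r,r]$ contains at most $r\Lambda(r)$ eigenvalues, and at most $r\Lambda(r)$ zeros of $z\mapsto\phi_z(x)$ for $x$ to the right of the support.
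\item[(iii)] No two of the associated relations are related by a Liouville transform.
\end{enumerate}
\end{theorem}

The construction uses the correspondence between orthogonal polynomials and discrete weights, which goes back to Stieltjes; see \cite{bss,cek} for the Camassa--Holm equation. The deformation of measures below is that of the Toda lattice \cite{mos}. For standard facts on the moment problem we refer to \cite{akh}.

\subsection*{The orthogonality measures}
Choose $\eps_j\in(0,1]$ decreasing to zero so slowly that $\sqrt j\,\eps_j$ is non-decreasing and $1/\eps_{\lceil r\rceil}=o(\Lambda(r))$. Set
\begin{align*}
 a_{2j-1}=j(1+\eps_j),\qquad a_{2j}=j.
\end{align*}
Then $k/2\le a_k\le k+1$ and $a_{k+1}/a_k\to1$. The polynomials defined by $p_{-1}=0$, $p_0=1$ and $zp_k=a_{k+1}p_{k+1}+a_kp_{k-1}$ are orthonormal with respect to a unique even probability measure $\rho_0$.

For $r>0$, the numbers $P_k=\I^{-k}p_k(\I r)$ are positive and satisfy $a_{k+1}P_{k+1}=rP_k+a_kP_{k-1}$. With $y_j=jP_{2j-1}/P_{2j-2}$ and $y_0=0$, this gives
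\begin{align*}
 P_{2j}/P_{2j-2}=1+\eps_j+ry_j/j^2,\qquad(1+\eps_j)y_j\le r+y_{j-1}.
\end{align*}
By induction, $y_j\le r/\eps_j$. Since $|p_{2j}(0)/p_{2j-2}(0)|=1+\eps_j$, we obtain
\begin{align*}
 \ln\Big|\frac{p_{2n}(\I r)}{p_{2n}(0)}\Big|\le\sum_{j\ge1}\ln\Big(1+\frac{r^2}{j^2\eps_j}\Big)\le\frac{Cr}{\eps_{\lceil r\rceil}},\qquad r\ge1.
\end{align*}
So $p_{2n}$ has at most $Cr/\eps_{\lceil r\rceil}$ zeros in $[-r,r]$, and none in a fixed neighborhood of zero. Every point of $\sigma=\supp\rho_0$ attracts zeros. Hence $\sigma$ is discrete, does not contain zero, and obeys the same counting bound. In particular, the even entire function
\begin{align*}
 W(z)=\prod_{\lambda\in\sigma}E(z/\lambda)
\end{align*}
is well defined.

In this section, let $\|\cdot\|_*$ denote the norm of $L^2(\R;\rho_0)$. For a polynomial $P$ of degree at most $m$, the recurrence gives
\begin{align}\label{mom}
 \|\lambda^kP\|_*\le2^k(m+2)\cdots(m+k+1)\|P\|_*\le2^{m+1}4^kk!\,\|P\|_*.
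\end{align}
Thus for $|\tau|\le1/100$ the measures $d\rho_\tau=\E^{2\tau\lambda}d\rho_0$ have an exponential moment and are determinate. Denote their orthonormal polynomials by $p^\tau_n$ and their recurrence coefficients by $a^\tau_n$, and put
\begin{align*}
 K^\tau_n(z,w)=\sum_{k\le n}p_k^\tau(z)\overline{p_k^\tau(w)},\qquad Q_n(z)=\frac{K_n^\tau(z,0)}{\sqrt{K_n^\tau(0,0)}}.
\end{align*}
The monic polynomials $\pi_n^\tau$ are analytic in $\tau$, and differentiating the orthogonality relations gives $\partial_\tau\pi^\tau_n=-2(a_n^\tau)^2\pi^\tau_{n-1}$. As $\pi_n^0(0)\neq0$ for even $n$, none of the functions $\tau\mapsto\pi_n^\tau(0)$ vanishes identically. Apart from countably many $\tau\in(0,1/100)$, we therefore have $p_n^\tau(0)\neq0$ for all $n$. We fix such a $\tau$.

\subsection*{The weights}
The numbers $\xi_n=K_n^\tau(0,0)$ increase strictly, and they tend to infinity because $\rho_\tau$ is determinate and has no mass at zero. Let $\omega_\tau$ be supported on the points $x_n=-\ln\xi_n$, $n\ge0$, with
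\begin{align*}
 \omega_\tau(\{x_n\})=-\frac{\xi_n}{a^\tau_{n+1}p_n^\tau(0)p^\tau_{n+1}(0)}.
\end{align*}
Let $Y_z$ be the piecewise linear function on $[0,\infty)$ with $Y_z(0)=0$ and $Y_z(\xi_n)=K_n^\tau(z,0)$. Its slope to the left of $\xi_n$ is $p_n^\tau(z)/p_n^\tau(0)$. By the Christoffel--Darboux formula, the slope jumps at $\xi_n$ by $-z\omega_\tau(\{x_n\})Y_z(\xi_n)/\xi_n$. This means that
\begin{align*}
 \psi_z(x)=\E^{x/2}Y_z(\E^{-x})
\end{align*}
solves~\eqref{CH} with the weight $\omega_\tau$. It equals $\E^{-x/2}$ for $x\ge x_0$, and $\psi_z(x_n)=Q_n(z)$.

Section~\ref{secN} applies to $\psi_z$ with the endpoints interchanged. By (b), the corresponding spectral measure assigns the integral $\E^{-|x_n-x_m|/2}$ to $Q_nQ_m$, and so does $\rho_\tau$. Since $Q_n$ has degree $n$, the two measures have the same moments. Hence this spectral measure is $\rho_\tau$.

\begin{lemma}\label{lemQ}
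The polynomials $Q_n/Q_n(0)$ converge locally uniformly to $W_\tau(z)=\E^{-\tau z}W(z)$.
\end{lemma}

\begin{proof}
Let $T_m$ be the Taylor polynomial of degree $m$ of the exponential function, and $R_m(z)=\sum_{k>m}|2\tau z|^k/k!$. Then
\begin{align*}
 |\E^{\mp\tau z}T_m(\pm\tau z)-1|\le R_m(z),\qquad|T_m(\tau z)-\E^{\tau z}|\le R_m(z),
\end{align*}
and $R_m(z)\le1/2$ for $|z|\le3m$. For $\deg P\le m$, inequality~\eqref{mom} gives $\|R_mP\|_*\le6^{-m}\|P\|_*$ and $\|\E^{-\tau\lambda}P\|_*\le2^{m+2}\|P\|_*$. By the Cauchy--Schwarz inequality, the latter implies $\|P\|_*\le2^{m+2}\|\E^{\tau\lambda}P\|_*$.

Recall that $K_n^\tau(z,z)$ is the maximum of $|P(z)|^2$ subject to $\deg P\le n$ and $\|\E^{\tau\lambda}P\|_*\le1$. Let $m=\lfloor n/2\rfloor$. We multiply extremal polynomials for $K_n^\tau$ by $T_n(\tau z)$, and those for $K_m^0$ by $T_m(-\tau z)$. For large $n$, this yields
\begin{align}\label{sand}
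 \tfrac1{16}K^0_m(z,z)\le\E^{2\tau\re z}K_n^\tau(z,z)\le16K^0_{2n}(z,z),\qquad|z|\le n.
\end{align}

Now let $|z|\le n/10$ and $m\le k\le2n$, so that $|\re z|\le a_k/2$. The form
\begin{align*}
 |p_k|^2+|p_{k-1}|^2-a_k^{-1}\re z\,\re(p_k\overline{p_{k-1}})
\end{align*}
is comparable to $|p_k|^2+|p_{k-1}|^2$. It would be preserved in passing from $k$ to $k+1$ if $z$ were real and $a_{k+1}=a_k$. So it grows at most by a factor $1+C|\im z|/n+o(1)$ in each step, and
\begin{align}\label{ratio}
 \ln\big(K^0_{2n}(z,z)/K^0_m(z,z)\big)\le C|\im z|+o(n),\qquad|z|\le n/10.
\end{align}

The polynomial $\lambda Q_n$ is orthogonal in $L^2(\R;\rho_\tau)$ to all polynomials of degree less than $n$. For $\deg P\le n$, it follows that
\begin{align*}
 P(z)\int\frac{\lambda Q_n(\lambda)^2}{\lambda-z}d\rho_\tau=Q_n(z)\int\frac{\lambda P(\lambda)Q_n(\lambda)}{\lambda-z}d\rho_\tau.
\end{align*}
The integral on the left is a function of the form $G_{t,t}$ and is bounded below by~\eqref{lower}. Hence $\ln K_n^\tau(z,z)\le2\ln|Q_n(z)|+C\ell(z)$, while $|Q_n(z)|^2\le K_n^\tau(z,z)$ is clear. Since $K_k^0(z,z)$ is even in $z$, we infer from~\eqref{sand} and~\eqref{ratio} that
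\begin{align*}
 v_n(z)=\ln\Big|\frac{\E^{\tau z}Q_n(z)}{\E^{-\tau z}Q_n(-z)}\Big|
\end{align*}
satisfies $|v_n(z)|\le C|\im z|+C\ell(z)+o(n)$ for $|z|\le n/10$.

The function $v_n$ is odd and vanishes on the imaginary axis. Every limit point of $v_n(nz)/n$ is thus harmonic in the upper half of $D_{1/10}$, bounded by $C\im z$, and zero on both axes. By reflection, it is bounded by $C|z|^2$. Therefore
\begin{align}\label{circ}
 \limsup_{n\to\infty}m_{\delta n}(|v_n|)/n\le C\delta^2,\qquad0<\delta<1/10.
\end{align}

The solution $\E^{\tau z}\psi_z$ for $\omega_\tau$ and the solution $\E^{-\tau z}\psi_{-z}$ for $-\omega_\tau$ both have the spectral measure $\rho_0$, and $0\notin\sigma$. By Lemma~\ref{lemF}, we have $v_n^+=\ln^+|f_n|+O(\ell)$ with entire $f_n$, uniformly in $n$. In particular, $\ln^+|f_n|\le C\ell$ on the imaginary axis. Estimate $\ln^+|f_n|$ by its Poisson integral in the right and in the left half of $D_{\delta n}$. By~\eqref{circ} and the oddness of $v_n$, this gives
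\begin{align}\label{vlim}
 \limsup_{n\to\infty}|v_n(r+\I)|\le C\delta r+C\ln r,\qquad r\ge2,
\end{align}
with $C$ independent of $\delta$ and $r$.

Finally, the zeros of $zQ_n(z)$ are the nodes of a Gauss--Radau quadrature for $\rho_\tau$. Between any two nodes lies a point of $\sigma$, and by determinacy every point of $\sigma$ attracts nodes. So the $k$-th positive zero of $Q_n$ exceeds the $k$-th positive point of $\sigma$ and converges to it, and similarly on the negative side. By dominated convergence,
\begin{align*}
 Q_n(z)/Q_n(0)=\E^{\alpha_nz}\big(W(z)+o(1)\big)
\end{align*}
locally uniformly, with real $\alpha_n$. Thus $v_n(r+\I)=2(\tau+\alpha_n)r+o(1)$. Dividing~\eqref{vlim} by $r$ and letting $r\to\infty$ and $\delta\to0$ shows that $\alpha_n\to-\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEx}]
By~\eqref{green} with the endpoints interchanged,
\begin{align*}
 G(z,x):=1+z\int\frac{\psi_\lambda(x)^2}{\lambda-z}d\rho_\tau(\lambda)=\psi_z(x)\Psi_z(x),\qquad z\notin\sigma,
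\end{align*}
where $\Psi_z$ is a solution which lies in $H^1$ near $-\infty$. For $x\ge x_0$ this reads
\begin{align*}
 \Psi_z(x)=\E^{x/2}+z\E^{-x/2}\int\frac{d\rho_\tau(\lambda)}{\lambda-z}.
\end{align*}
Hence $\phi_z=W_\tau(z)\Psi_z$ is a real entire solution. For $\lambda\in\sigma$ it is the eigenfunction
\begin{align}\label{eig}
 \phi_\lambda=-\lambda W_\tau'(\lambda)\rho_\tau(\{\lambda\})\psi_\lambda.
\end{align}

For $x_{n+1}\le x\le x_n$, the function $\E^{x/2}\psi_z(x)$ is a convex combination of $Q_n(z)/Q_n(0)$ and $Q_{n+1}(z)/Q_{n+1}(0)$. By Lemma~\ref{lemQ}, it tends to $W_\tau(z)$ as $x\to-\infty$. Moreover, $\int\psi_\lambda(x)^2d\rho_\tau\le1$, and $\psi_\lambda(x)\to0$ for each $\lambda\in\sigma$ because $\psi_\lambda\in H^1(\R)$. So $G(z,x)\to1$ locally uniformly off $\sigma$. Consequently,
\begin{align*}
 \E^{-x/2}\phi_z(x)=\frac{W_\tau(z)G(z,x)}{\E^{x/2}\psi_z(x)}\to1
\end{align*}
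locally uniformly off $\sigma$, and by the maximum principle on all of $\C$. Thus $\phi_z$ is a Jost solution. By (b) and~\eqref{eig}, its spectral measure is supported on $\sigma$, with
\begin{align*}
 \mu(\{\lambda\})=\frac1{\lambda^2W_\tau'(\lambda)^2\rho_\tau(\{\lambda\})}=\frac1{\lambda^2W'(\lambda)^2\rho_0(\{\lambda\})}.
\end{align*}
This does not depend on $\tau$, which proves (i).

For $x\ge x_0$, the zeros of $z\phi_z(x)$ are those of the Herglotz--Nevanlinna function $zG(z,x)$, and these interlace with $\sigma$. The counting bound for $\sigma$ now gives (ii).

A Liouville transform between the relations for $\tau$ and $\tau'$ would match the rightmost points of the supports. It would therefore map the corresponding point evaluations to multiples of each other. Their spectral measures are multiples of $\rho_\tau$ and $\rho_{\tau'}$, and these are proportional only if $\tau=\tau'$. This proves (iii).
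\end{proof}

For $\Lambda(r)=\ln r$, the eigenvalues in these examples satisfy $\sum|\lambda|^{-p}<\infty$ for every $p>1$. Note also that $\mu$ is even, so that $\omega_\tau$ and $-\omega_\tau$ have the same spectral measure.

\appendix
\section{Entire and harmonic functions}

The first lemma is a version of the theorem of Heins \cite{hei} on which de Branges' ordering theorem rests. We use the following estimate of Tsuji \cite[Theorem~III.68]{tsu}. Let $f$ be a non-constant entire function. Suppose that, for all large $s$, the set $\{|f|>1\}$ meets $\partial D_s$ in a proper subset of angular measure $\Theta_f(s)$. Then, for large $r_0$ and $r>2r_0$,
\begin{align*}
 \ln\ln\max_{|z|=r}|f(z)|\ge\pi\int_{r_0}^{r/2}\frac{ds}{s\Theta_f(s)}-C.
\end{align*}

\begin{lemma}\label{lemHeins}
Let $f$ and $g$ be transcendental entire functions with $m(r,f)+m(r,g)=O(r^2)$ and $\min(\ln|f|,\ln|g|)\le C\ell$. Then $m(r,f)\,m(r,g)\ge cr^2$ for all large $r$.
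\end{lemma}

\begin{proof}
Subtract Taylor polynomials and divide by a high power of $z$. This changes $m(r,f)$ and $m(r,g)$ only by $O(\ln r)$, which is negligible. We may therefore assume that $\min(|f|,|g|)\le1$ for large $|z|$ with $|\im z|\ge1/|z|$. Then $\Theta_f(s)+\Theta_g(s)\le2\pi+O(s^{-2})$. If $|f|>1$ on all of $\partial D_s$, then $m(s,g)=O(1)$, which is impossible for large $s$. The same holds with $f$ and $g$ interchanged. Now add Tsuji's estimates for $f$ and $g$, and use
\begin{align*}
 \pi/\Theta_f+\pi/\Theta_g\ge2-O(s^{-2})
\end{align*}
together with $\ln\max_{|z|=r}|f(z)|\le3m(2r,f)$.
\end{proof}

The second lemma is the usual iteration argument of Campanato \cite{cam}.

\begin{lemma}\label{lemCamp}
Let $\alpha>0$ not be an integer, and suppose that $d_r(U)\le Cr^\alpha$ for all small $r=2^{-k}$. Then $\|U-P\|_r=O(r^\alpha)$ as $r\to0$ for a harmonic polynomial $P$ of degree less than $\alpha$.
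\end{lemma}

\begin{proof}
Choose harmonic functions $h_k$ with $\|U-h_k\|_{2^{-k}}\le C2^{-k\alpha}$. Then we have $\|h_{k+1}-h_k\|_{2^{-k-1}}\le C2^{-k\alpha}$. Let $m=\lfloor\alpha\rfloor$. The Taylor coefficients of $h_{k+1}-h_k$ of order $j\le m$ are $O(2^{-k(\alpha-j)})$. The remainder is $O(2^{-k\alpha}(2^kr)^{m+1})$ on $D_r$ for $r\le2^{-k-2}$. So the Taylor polynomials of $h_k$ of degree $m$ converge to some $P$, and summing two geometric series gives the claim.
\end{proof}

The last lemma is in the spirit of the monotonicity formula in \cite{acf}, but of one order higher. It matters that $\beta$ is real: the function $\re\sqrt{z^2-1}$ behaves like $\re z\,|\im z|$ near zero and satisfies all other assumptions.

\begin{lemma}\label{lemL}
Let $U$ be harmonic in $\C\setminus\R$ with $U(\bar z)=U(z)$, and let $|U|$ agree almost everywhere with a subharmonic function on $\C$. Suppose that, for some $\eps_0\in(0,1)$ and $\beta\in\R$,
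\begin{align*}
 \|U\|_r=O(r^{2-\eps_0})\quad(r\to\infty),\qquad\|U-\beta\re z^2\|_r=O(r^{2+\eps_0})\quad(r\to0).
\end{align*}
Then $U=0$.
\end{lemma}

\begin{proof}
By subharmonicity, $|U(z)|\le C\min(|z|^2,|z|^{2-\eps_0})$. Write $U=\re F$ with $F$ analytic in $\C^+$. In every closed subsector of $\C^+$, we have $F'(z)=2\beta z+O(|z|^{1+\eps_0})$ near zero and $F'(z)=O(|z|^{1-\eps_0})$ near infinity. We normalize $F$ by $F(0)=0$.

Fix $\delta>0$ and let $w(x)=(x^2+\delta^2)^{-2}$. For small $\eps>0$, put $\alpha=1-2\eps/\pi$ and $F_\eps(z)=F(\E^{\I\eps}z^\alpha)$ on the closed upper half-plane. Consider the even function
\begin{align*}
 I(\varphi)=\int_\R U(\E^{s+\I\varphi})^2\,w(\E^{s/\alpha})\,ds.
\end{align*}
The function $U(\E^{s+\I\varphi})^2$ is subharmonic in $(s,\varphi)$, and $|\partial_s^2w(\E^{s/\alpha})|\le Cw(\E^{s/\alpha})$. Hence $I''\ge-C_\delta$ in the sense of distributions, with $C_\delta$ independent of $\eps$. As $I$ is even, it follows that $I'(\eps)\ge-C_\delta\eps$. By the Cauchy--Riemann equations,
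\begin{align*}
 I'(\eps)=-2\int_0^\infty\re F_\eps\,\im F_\eps'\,w\,dx.
\end{align*}
The negative half-axis is treated in the same way, and we arrive at
\begin{align}\label{sign}
 \int_\R\big(\im(F_\eps F_\eps')+\im(\overline{F_\eps}F_\eps')\big)w\,dx=2\int_\R\re F_\eps\,\im F_\eps'\,w\,dx\le2C_\delta\eps.
\end{align}

The first term on the left is computed by residues. It equals $2\pi\re J$, where $J$ is the derivative of $F_\eps F_\eps'/(z+\I\delta)^2$ at $\I\delta$. For the second term, expand
\begin{align*}
 H(z)=\frac{F_\eps(z)}{(z+\I\delta)^2}=\sum_{n\ge0}h_n\Big(\frac{z-\I\delta}{z+\I\delta}\Big)^n.
\end{align*}
On the real line,
\begin{align*}
 \im(\overline{F_\eps}F_\eps')\,w=\im(\overline HH')-\frac{2\delta|H|^2}{x^2+\delta^2}.
\end{align*}
By Green's formula, the integral of $\im(\overline HH')$ is $2\iint_{\C^+}|H'|^2dA=2\pi\sum n|h_n|^2$. By Parseval's identity, the integral of the last fraction is $2\pi\sum|h_n|^2$. The growth bounds justify all these steps. Thus~\eqref{sign} becomes
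\begin{align*}
 \sum_{n\ge2}(n-1)|h_n|^2\le|h_0|^2-\re J+C_\delta\eps.
\end{align*}

Letting $\eps\to0$, we obtain this inequality without the last term, with $F$ in place of $F_\eps$. Now let $\delta\to0$. The expansion of $F$ at zero gives $h_0\to\beta/4$, $h_1\to\beta/2$ and $J\to\beta^2$. So the right-hand side tends to $-15\beta^2/16$, which forces $\beta=0$. It follows that $\iint_{\C^+}|H'|^2dA=\pi\sum n|h_n|^2\to0$. Since $H\to F/z^2$ locally uniformly, the function $F/z^2$ is constant, and the constant is $\beta=0$.
\end{proof}

\end{document}
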